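\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\St}{St}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\RT}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Branch groups and the ends of simple locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a profinite branch group can force every simple locally compact group that contains it as an open subgroup to have one end. In particular, every compactly generated, topologically simple, totally disconnected, locally compact group that is locally isomorphic to the profinite completion of the first Grigorchuk group is one-ended. This confirms a suspicion of Alejandra Garrido and Colin Reid.

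The proof rests on a structure theorem. Under a primitivity hypothesis on the branch group, a simple group with more than one end must act properly on a locally finite tree whose boundary is the boundary of the original rooted tree.

We also determine exactly which direct powers of the iterated wreath product of a finite primitive group are locally isomorphic to an infinitely-ended simple group.
\end{abstract}

\maketitle

\section{Introduction}

We study how far the number of ends of a simple locally compact group is controlled by an arbitrarily small neighbourhood of its identity. Let $\SSS$ denote the class of non-discrete, compactly generated, topologically simple, totally disconnected, locally compact groups. The {\em ends} of such a group are those of any connected locally finite graph on which it acts properly and cocompactly. Two groups are {\em locally isomorphic} if they have topologically isomorphic open subgroups.

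The number of ends is not a local invariant. Many infinitely-ended groups in $\SSS$ arise as closed groups of automorphisms of trees, beginning with the work of Jacques Tits \cite{tits} and of Marc Burger and Shahar Mozes \cite{BM}. The type-preserving automorphism group of a regular tree is one of these, and it is locally isomorphic to Neretin's group, which has one end. Pierre-Emmanuel Caprace and Tom De Medts \cite{CDM} studied this passage from groups of automorphisms to groups of almost automorphisms in detail.

Almost automorphisms also produce simple groups directly from rooted trees. Building on work of Claas R\"{o}ver \cite{rover}, Yiftach Barnea, Mikhail Ershov and Thomas Weigel \cite{BEW} found a group in $\SSS$ that is locally isomorphic to the profinite completion of the first Grigorchuk group. Alejandra Garrido and Colin Reid \cite{GR} have since developed a general theory of such groups. It is natural to ask whether the passage can be reversed, so that these local isomorphism classes also contain groups with infinitely many ends. Among their open questions, Garrido and Reid record the following suspicion and note that a proof is lacking.

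\begin{itemize}
\item {\em Some regular branch groups are not locally isomorphic to any infinitely-ended group in $\SSS$.}
\end{itemize}

\noindent We prove this, and we show that the best known regular branch group is an example.

\begin{theorem} \label{thm:grig}
Every group in $\SSS$ that is locally isomorphic to the profinite completion of the first Grigorchuk group has exactly one end.
\end{theorem}

Our main tool is a structure theorem. Let $\RT_{q,k}$ be the rooted tree in which the root has $k$ children and every other vertex has $q$ children. We say that a profinite branch group has {\em conical blocks} if, for each of its open subgroups, the only small blocks of imprimitivity in the boundary are those determined by vertices (see Definition~\ref{def:conical}).

\begin{theorem} \label{thm:structure}
Let $P \leq \aut \RT_{q,k}$ be a profinite branch group with conical blocks. Suppose $G \in \SSS$ is locally isomorphic to $P$ and has more than one end. Then the following hold.
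\begin{enumerate}
\item \label{item:tree} $G$ is isomorphic to a closed edge-transitive subgroup of $\aut T$, where $T$ is a locally finite tree in which every valency is at least three.
\item \label{item:boundary} The action of an open subgroup of $P$ on $\partial \RT_{q,k}$ extends to a transitive action of $G$, and there is a $G$-equivariant homeomorphism $\partial \RT_{q,k} \rightarrow \partial T$.
\item \label{item:congruence} $k \equiv 2 \pmod{q-1}$.
\end{enumerate}
\end{theorem}

By \cite[Lemma 3.1.1]{BM}, the group $G$ is then $2$-transitive on $\partial T$. For iterated wreath products we obtain a complete answer. Given a permutation group $F$ of degree $q$, let $W(F) \leq \aut \RT_{q,q}$ be the profinite group $\cdots \wr F \wr F$.

\begin{definition} \label{def:moufang}
Let $F$ be transitive of finite degree $q \geq 2$. A {\em Moufang extension} of $F$ consists of a set $X$ of size $q+1$ and subgroups $F_x \leq \sym(X)$, for $x \in X$, such that for all $x, y \in X$:
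\begin{enumerate}
\item[(M1)] $F_x$ fixes $x$, and its action on $X \setminus \{x\}$ is permutation isomorphic to $F$;
\item[(M2)] $f F_y f^{-1} = F_{fy}$ for all $f \in F_x$; and
\item[(M3)] every element of $F_x$ that fixes $y$ lies in $F_y$.
\end{enumerate}
\end{definition}

The point stabilisers of a transitive extension of $F$ form a Moufang extension. If $F$ is regular, then a Moufang extension is the same thing as a Moufang set with root groups isomorphic to $F$.

\begin{theorem} \label{thm:wreath}
Let $F$ be a primitive permutation group of finite degree $q \geq 2$, and let $k \geq 1$. Then $W(F)^k$ is locally isomorphic to a group in $\SSS$ with more than one end if and only if $k \equiv 2 \pmod{q-1}$ and $F$ has a Moufang extension.
\end{theorem}

In particular, the regular branch group $W(F)$ is locally isomorphic to such a group only when $q = 2$.

The congruence in Theorem~\ref{thm:structure} says nothing about the binary tree, and the reason for Theorem~\ref{thm:grig} is different. A translation of $T$ carries a small region near its repelling end to a small region near its attracting end. In doing so it exchanges the two directions ``towards the end'' and ``away from the end''. We show in Section~\ref{sec:grig} that the rigid stabilisers of the Grigorchuk group can tell these directions apart.

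We do not classify all the regular branch groups that are locally isomorphic to infinitely-ended groups in $\SSS$. A first step would be to answer the following question: does Theorem~\ref{thm:structure}(\ref{item:tree}) hold for profinite branch groups without conical blocks?

\section{Preliminaries} \label{sec:prelim}

\subsection{Rooted trees and branch groups}
All groups act from the left. If $G$ acts on a set $\Omega$ and $\alpha \subseteq \Omega$, then $G[\alpha]$ denotes the {\em rigid stabiliser} of $\alpha$, which consists of the elements fixing $\Omega \setminus \alpha$ pointwise.

Fix $q \geq 2$ and $k \geq 1$, and let $\Omega := \partial \RT_{q,k}$ be the Cantor set of rays starting at the root. Two distinct rays are at distance $2^{-n}$ if their last common vertex has level $n$. The set of rays through a vertex of level $n \geq 1$ is a {\em cone of level $n$}. Every partition of a cone, or of $\Omega$, into cones is obtained by repeatedly replacing a cone with its $q$ children. This gives two counting facts, which are familiar from the Higman--Thompson groups.
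\begin{enumerate}
\item[(C1)] A partition of a cone into $m$ cones has $m \equiv 1 \pmod{q-1}$. If $m = q$, then it is the partition into children.
\item[(C2)] A partition of $\Omega$ into $m$ cones has $m \equiv k \pmod{q-1}$.
\end{enumerate}

A {\em similarity} is a bijection between two cones that is induced by an isomorphism of the corresponding rooted subtrees. An {\em almost automorphism} is a homeomorphism of $\Omega$ that restricts to a similarity on every cone of sufficiently large level.

A {\em profinite branch group} is a closed subgroup $P \leq \aut \RT_{q,k}$ that is transitive on $\Omega$ and such that, for every $n$, the product of the groups $P[C]$ over the cones $C$ of level $n$ is open in $P$. The level stabilisers $\St_P(n)$ form a base of identity neighbourhoods, and $P[C] \leq \St_P(n)$ when $C$ has level $n$.

An open subgroup $V \leq P$ has finitely many orbits on $\Omega$, and they are open. Applying this to the product of the groups $V[C]$ over one level, we see that all orbits of $V[C]$ on $C$ are open.

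A {\em block} for $V$ is a non-empty clopen set $\beta \subseteq \Omega$ such that, for all $v \in V$, either $v\beta = \beta$ or $v\beta \cap \beta = \emptyset$. Every cone is a block.

\begin{definition} \label{def:conical}
A profinite branch group $P$ has {\em conical blocks} if, for every open subgroup $V \leq P$, all blocks for $V$ of sufficiently small diameter are cones.
\end{definition}

\subsection{Trees}
An {\em arc} of a tree $T$ is an ordered pair $e = (u,v)$ of adjacent vertices, and we write $\overline{e} := (v,u)$. Deleting the edge $\{u,v\}$ leaves two {\em half-trees}. The one containing $v$ is denoted by $T_e$, and its set of ends $\partial T_e$ is the {\em shadow} of $e$. Shadows are clopen in $\partial T$. If all valencies are at least three, then an automorphism fixes $\partial T_e$ pointwise if and only if it fixes $T_e$ pointwise.

A hyperbolic automorphism translates along a unique line, its {\em axis}, and commuting hyperbolic automorphisms have the same axis. A group that acts without inversion, contains no hyperbolic element and fixes no vertex must fix exactly one end (see \cite[Proposition 3.4]{tits}).

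\subsection{Topological groups}
We will use three general theorems. The first is Herbert Abels' version of Stallings' theorem.

\begin{theorem}[{\cite{abels}; see also \cite{KM}}] \label{thm:abels}
A compactly generated, totally disconnected, locally compact group with more than one end acts continuously and without inversion on a tree, with one orbit of edges, compact open edge stabilisers and no fixed vertex. \qed
\end{theorem}

A group $H$ of homeomorphisms of $\Omega$ is {\em locally dense} if, for every open set $\alpha$ and every $\omega \in \alpha$, the closure of the orbit $H[\alpha]\omega$ has non-empty interior. We saw above that open subgroups of profinite branch groups have this property.

\begin{theorem}[{\cite{rubin}}] \label{thm:rubin}
Every isomorphism between two locally dense groups of homeomorphisms of the Cantor set is conjugation by a unique homeomorphism. \qed
\end{theorem}

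\begin{theorem}[{\cite[Theorem J]{CRW} and \cite[Theorem 7.5]{CLB}; see also \cite[Section 3.1]{CW}}] \label{thm:crw}
Suppose $G \in \SSS$ acts continuously and faithfully on the Cantor set, and $G[\alpha]$ is nontrivial for every non-empty open set $\alpha$. Then the action is minimal and strongly proximal, and some non-empty open set can be mapped by $G$ into every non-empty open set. \qed
\end{theorem}

In a minimal strongly proximal action, any finite set can be mapped into any non-empty open set. Note also that every continuous homomorphism from a group in $\SSS$ to a discrete group is trivial, because its kernel is open.

\section{The action on the boundary} \label{sec:boundary}

Throughout this section and the next, $P \leq \aut \RT_{q,k}$ is a profinite branch group with conical blocks, and $G \in \SSS$ is locally isomorphic to $P$. We identify an open subgroup $V$ of $P$ with a compact open subgroup of $G$, and we shrink $V$ when convenient. The following use of Rubin's theorem goes back to R\"{o}ver \cite{rover}.

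\begin{lemma} \label{lem:extend}
The action of $V$ on $\Omega$ extends to a continuous, faithful and transitive action of $G$ by almost automorphisms.
\end{lemma}

\begin{proof}
Let $g \in G$ and let $V'$ be an open subgroup of $V \cap g^{-1}Vg$. By Theorem~\ref{thm:rubin}, conjugation by $g$ from $V'$ to $gV'g^{-1}$ is induced by a unique homeomorphism of $\Omega$. Uniqueness shows that this homeomorphism does not depend on $V'$, and that we obtain an action of $G$ extending that of $V$.

The action is continuous because $V$ is open. Its kernel is a proper closed normal subgroup, so it is faithful. It is minimal by Theorem~\ref{thm:crw} and its orbits are open, so it is transitive.

Every cone is a block for $V'$, so its image under $g$ is a block for $gV'g^{-1}$. Since $g$ is uniformly continuous and $P$ has conical blocks, $g$ maps every cone $C$ of sufficiently large level to a cone. By (C1), it maps the children of such a cone $C$ to the children of $gC$. Hence $g$ is a similarity on $C$.
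\end{proof}

Let $t$ be an almost automorphism. We call a cone $C$ {\em periodic} for $t$ if some positive power of $t$ maps $C$ onto itself by a similarity, and {\em shrinking} for $t$ if the diameter of $t^nC$ tends to zero as $n \rightarrow \infty$. Both properties pass to subcones. The next lemma is part of the known description of the dynamics of almost automorphisms (see \cite{brin} and \cite{GL}); we include a proof.

\begin{lemma} \label{lem:dynamics}
For every almost automorphism $t$ there is a finite set $Z(t) \subseteq \Omega$ such that each point outside $Z(t)$ lies in a cone that is periodic or shrinking for $t$.
\end{lemma}

\begin{proof}
Choose $n_0$ such that $t$ is a similarity on every cone of level at least $n_0$, and call these cones {\em deep}. Suppose that $t^jC$ is a deep cone for all $j \geq 0$. If two of these cones coincide, then $C$ is periodic. Otherwise their levels tend to infinity, and $C$ is shrinking. Let $Z(t)$ be the set of points that lie in no such cone $C$.

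Let $\omega \in Z(t)$. For each deep cone $C$ containing $\omega$, there is a least $j$ for which $t^jC$ is not a deep cone. This set $t^jC$ is a cone of level less than $n_0$, and there are only finitely many of those. Hence one such cone $D$ arises from infinitely many choices of $C$. Put $D_j := t^{-j}D$. Then every $D_j$ is a cone, and $\omega$ lies in infinitely many distinct cones $D_j$.

In particular, there are $j \geq 1$ and $p \geq 1$ with $D_{j+p} \subsetneq D_j$. It follows that $D_{i+p} \subsetneq D_i$ for all $i \geq j$. Thus the sequence $(D_i)_{i \geq j}$ splits into $p$ strictly decreasing sequences of cones, and at most $p$ points lie in infinitely many of its terms. So each of the finitely many possible cones $D$ accounts for only finitely many points of $Z(t)$.
\end{proof}

We now strengthen Theorem~\ref{thm:crw}. The device of composing large powers of several elements is also used by Sebastian Hurtado and Emmanuel Militon \cite{HM}.

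\begin{proposition} \label{prop:proximal}
If $\alpha \subsetneq \Omega$ is closed and $\beta \subseteq \Omega$ is open and non-empty, then $g\alpha \subseteq \beta$ for some $g \in G$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:crw}, there are a cone $C_0$ and an element $t \in G$ with $tC_0 \subsetneq C_0$. The non-empty clopen set $C_0 \setminus tC_0$ has pairwise disjoint forward images under $t$, so it contains no periodic cone. By Lemma~\ref{lem:dynamics}, it contains a shrinking cone. Since $G$ is transitive and $\Omega$ is compact, there are conjugates $t_1, \ldots, t_s$ of $t$ such that every point lies in a cone that is shrinking for some $t_i$.

The set $Z := \bigcup_i Z(t_i)$ is finite, so some element of $G$ maps it into $\Omega \setminus \alpha$. Replacing $\alpha$ with a translate, we may assume that $\alpha \cap Z = \emptyset$. We can then cover $\alpha$ with finitely many cones $C_1, \ldots, C_m$, each of which is periodic or shrinking for every $t_i$, and is shrinking for at least one $t_i$. Choose $p \geq 1$ such that $t_i^p C_j = C_j$ whenever $C_j$ is periodic for $t_i$.

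Consider an element $g = t_s^{pn_s} \cdots t_1^{pn_1}$. If $i$ is the least index for which $C_j$ is shrinking for $t_i$, then
\[
gC_j = t_s^{pn_s} \cdots t_{i+1}^{pn_{i+1}} \left( t_i^{pn_i} C_j \right).
\]
Given $\epsilon > 0$, choose $n_s, n_{s-1}, \ldots, n_1$ in this order. By uniform continuity, we can take each one so large that all the sets $gC_j$ have diameter less than $\epsilon$.

Now let $\epsilon$ tend to zero and pass to a subsequence along which each $gC_j$ converges to a point. We obtain a finite set $Y$ such that every neighbourhood of $Y$ contains a translate of $\alpha$. Some element of $G$ maps $Y$, and therefore a neighbourhood of $Y$, into $\beta$.
\end{proof}

\section{Groups with more than one end} \label{sec:ends}

We now assume in addition that $G$ has more than one end, and we let $T$ be a tree given by Theorem~\ref{thm:abels}. At this stage $T$ is not known to be locally finite.

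\begin{lemma} \label{lem:basic}
The action of $G$ on $T$ is faithful, and every valency of $T$ is at least three. The group $G$ fixes no end and leaves no proper non-empty subtree invariant.
\end{lemma}

\begin{proof}
The action is nontrivial, so it is faithful by simplicity. Since $G$ has no discrete quotient of order two, it preserves the parts of the bipartition of $T$. As $G$ is edge-transitive, each vertex stabiliser $G_v$ is then transitive on the edges at $v$.

If $T$ had a vertex of valency one, then $T$ would be a star and $G$ would fix a vertex. Suppose that $v$ has valency two. Suppressing the vertices in the orbit of $v$, we obtain a tree on which $G$ acts with an inversion. The action on the bipartition of this tree gives a discrete quotient of order two, which is impossible.

No end is fixed, because $G_v$ fixes no edge at $v$. A non-empty invariant subtree is not a single vertex, so it contains an edge and therefore every edge.
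\end{proof}

\begin{lemma} \label{lem:elliptic}
If $\alpha \subsetneq \Omega$ is clopen, then no element of $G[\alpha]$ is hyperbolic on $T$.
\end{lemma}

\begin{proof}
Suppose $h \in G[\alpha]$ is hyperbolic with axis $\ell$. If $g\alpha$ and $g'\alpha$ are disjoint, then $ghg^{-1}$ and $g'hg'^{-1}$ commute, and so $g\ell = g'\ell$.

Let $g \in G$ be arbitrary, and choose disjoint non-empty open sets $\beta_1 \subseteq \Omega \setminus \alpha$ and $\beta_2 \subseteq \Omega \setminus g\alpha$. By Proposition~\ref{prop:proximal}, there are $g_1, g_2 \in G$ with $g_i\alpha \subseteq \beta_i$. Then $\ell = g_1\ell = g_2\ell = g\ell$. Hence $G$ leaves $\ell$ invariant, contradicting Lemma~\ref{lem:basic}.
\end{proof}

\begin{proposition} \label{prop:boundary}
The tree $T$ is locally finite, and there is a $G$-equivariant homeomorphism $\Omega \rightarrow \partial T$.
\end{proposition}

\begin{proof}
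Fix $\omega \in \Omega$ and put $H := G_\omega$. Since $G$ is transitive on $\Omega$ and $V$ has finitely many orbits, we have $G = \Sigma H = H\Sigma^{-1}$ for some compact set $\Sigma$. Vertex stabilisers are open, so $H$ has finitely many orbits on the vertices of $T$. A non-empty $H$-invariant subtree is therefore within bounded distance of every vertex. As $T$ has no vertex of valency one, such a subtree is all of $T$.

Let $N$ be the union of the groups $G[\alpha]$, where $\alpha$ runs over the clopen sets not containing $\omega$. This is a nontrivial normal subgroup of $H$. The vertices fixed by $N$ form a proper $H$-invariant subtree, so there are none. By Lemma~\ref{lem:elliptic}, the group $N$ contains no hyperbolic element. Hence $N$ fixes exactly one end $\xi$, and so $H$ fixes $\xi$.

Define $f : \Omega \rightarrow \partial T$ by $f(g\omega) := g\xi$. This map is equivariant. It is continuous on each orbit of the compact group $V$, and these orbits are open, so $f$ is continuous. Thus $f(\Omega)$ is compact and $G$-invariant, and it has more than one point by Lemma~\ref{lem:basic}. The union of the lines joining its points is an invariant subtree, and so equals $T$. Hence $f(\Omega)$ meets every shadow.

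The shadows of the arcs leaving a given vertex form an open partition of $\partial T$. They all meet the compact set $f(\Omega)$, so there are finitely many of them. Therefore $T$ is locally finite. Moreover $f(\Omega)$ is closed and dense, so $f$ is surjective.

Finally, let $\Phi := f^{-1}(\xi)$. This is a proper closed $H$-invariant subset of $\Omega$, and every translate of $\Phi$ has the form $\sigma\Phi$ with $\sigma \in \Sigma$. If $\Phi$ had two points, then by compactness of $\Sigma$ the diameters of its translates would be bounded away from zero. This would contradict Proposition~\ref{prop:proximal}. Hence $f$ is injective.
\end{proof}

From now on we identify $\Omega$ with $\partial T$. We shrink $V$ so that it fixes a vertex $o$ of $T$, and we call an arc {\em outward} if it points away from $o$.

\begin{lemma} \label{lem:small}
The following hold.
\begin{enumerate}
\item \label{item:cones} The shadow of every outward arc sufficiently far from $o$ is a cone.
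\item \label{item:rist} If $\alpha \subseteq \Omega$ has sufficiently small diameter, then $G[\alpha] = P[\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shadows of outward arcs are blocks for $V$, and their diameters tend to zero as their distance from $o$ grows. This proves (\ref{item:cones}).

The action of $G$ on $T$ is faithful with compact open vertex stabilisers, so the topology of $G$ is that of pointwise convergence on $T$. Hence $V$ contains the pointwise stabiliser of some ball $B$ centred at $o$. If $\alpha$ is small, then it lies in the shadow of an outward arc beyond $B$, and so $G[\alpha] \leq V$. A small set also lies in a cone of large level $n$, and so $P[\alpha] \leq \St_P(n) \leq V$. Both groups therefore equal $V[\alpha]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The group $G$ acts faithfully and properly on the locally finite tree $T$, so it is isomorphic to a closed subgroup of $\aut T$. Parts (\ref{item:tree}) and (\ref{item:boundary}) now follow from Lemmas~\ref{lem:extend} and \ref{lem:basic} and Proposition~\ref{prop:boundary}.

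Let $(u,v)$ be an outward arc far from $o$. Its shadow is a cone, and this cone is partitioned into cones by the shadows of the outward arcs leaving $v$. By (C1), the valency of $v$ is congruent to $2$ modulo $q-1$. Both orbits of vertices contain vertices far from $o$, so the same is true of every valency.

It follows that the number of arcs leaving any ball centred at $o$ is congruent to $2$ modulo $q-1$. For a large ball, the shadows of these arcs partition $\Omega$ into cones. Part (\ref{item:congruence}) follows from (C2).
\end{proof}

\section{Iterated wreath products} \label{sec:wreath}

In this section $F$ is a primitive group of degree $q \geq 2$, and $W := W(F)$. The group $W^k$ is open in the profinite branch group $P := W \wr \sym(k) \leq \aut \RT_{q,k}$. For each cone $C$, the group $P[C]$ acts on $C$ as a copy of $W$.

\begin{lemma} \label{lem:wblocks}
Every proper block for $W$ is a cone. Consequently, $P$ has conical blocks.
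\end{lemma}

\begin{proof}
Let $\beta$ be a block for $W$. Let $C$ be the smallest cone containing $\beta$, or the whole boundary if no cone contains $\beta$. Then $\beta$ meets at least two children of $C$. If $\beta$ meets a child $C'$, then $W[C']$ fixes a point of $\beta$ and is transitive on $C'$, so $C' \subseteq \beta$. The children contained in $\beta$ form a block for $F$ with at least two elements. Hence $\beta = C$.

An open subgroup of $P$ contains $P[C]$ for every cone $C$ of sufficiently large level, and the second statement follows.
\end{proof}

\begin{proposition} \label{prop:necessary}
If $P$ is locally isomorphic to a group $G \in \SSS$ with more than one end, then $F$ has a Moufang extension.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:ends}. Choose an outward arc $e = (u,v)$ so far from $o$ that Lemma~\ref{lem:small} applies to all outward arcs from $e$ onwards, and to all subsets of the cone $C := \partial T_e$.

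Let $X$ be the set of neighbours of $v$. For $x \in X$, let $F_x$ be the group induced on $X$ by $G[\partial T_{(x,v)}]$, which is the pointwise stabiliser of the half-tree $T_{(v,x)}$. The group $G_v$ is transitive on $X$ and permutes the groups $F_x$ accordingly. In particular, (M2) holds.

The group $G[C] = P[C]$ is a copy of $W$. It permutes the cones $\partial T_{(v,y)}$, for $y \in X \setminus \{u\}$, transitively. These are therefore all the cones that lie $m$ levels below $C$, for some $m \geq 1$. Thus $|X| = q^m + 1$, and $F_u$ acts on $X \setminus \{u\}$ as the $m$-fold iterated wreath product of $F$. The group $M := \langle F_x : x \in X \rangle$ is $2$-transitive.

Suppose that $m \geq 2$. Then $M$ has a subgroup that is primitive on a set of $q$ points and fixes all other points. By Jordan's theorem (\cite[Theorem 13.2]{wielandt}), $M$ is $(|X|-q+1)$-transitive, so the stabiliser $M_u$ is $2$-transitive on $X \setminus \{u\}$. On the other hand, Lemma~\ref{lem:wblocks} shows that $F_u$ has exactly one system of blocks of size $q$ on $X \setminus \{u\}$. This system is nontrivial, and $M_u$ preserves it because $M_u$ normalises $F_u$. This contradiction shows that $m = 1$, which gives (M1).

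It suffices to check (M3) for $x = u$ and $y \neq u$. Suppose $r \in G[C]$ fixes $y$, and put $C' := \partial T_{(v,y)}$. Since $G[C] = P[C]$ is an iterated wreath product, there is an element $r' \in P[C'] = G[C']$ that agrees with $r$ on $C'$. Now $r'$ fixes $X$ pointwise, and $r'^{-1}r$ fixes $T_{(v,y)}$ pointwise. Hence the permutation of $X$ induced by $r$ lies in $F_y$.
\end{proof}

For the converse we use a group with prescribed local action. It is a subgroup of a Burger--Mozes universal group (\cite[Section 3.2]{BM}), and it belongs to Stephan Tornier's family of generalised universal groups (\cite{tornier}). What we need is to identify its compact open subgroups.

Let $(F_x)_{x \in X}$ be a Moufang extension of $F$ and put $M := \langle F_x : x \in X \rangle$. By (M2), we have $m F_x m^{-1} = F_{mx}$ for all $m \in M$. Let $T$ be the $(q+1)$-regular tree, and colour its edges with $X$ so that each colour occurs once at each vertex. For $g \in \aut T$ and a vertex $v$, let $\theta(g,v) \in \sym(X)$ be the permutation of colours given by the map from the edges at $v$ to the edges at $gv$. Then
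\[
\theta(gh,v) = \theta(g,hv)\,\theta(h,v).
\]
If the edge $\{v,w\}$ has colour $x$, then $\theta(g,v)x = \theta(g,w)x$. Conversely, any family of permutations with this last property arises from a unique automorphism that fixes a chosen vertex.

Define $L$ to be the set of all $g \in \aut T$ such that $\theta(g,v) \in M$ for every vertex $v$, and
\[
\theta(g,v)F_x = \theta(g,w)F_x \quad \text{whenever the edge $\{v,w\}$ has colour $x$.}
\]
The product formula and the identity $m F_x m^{-1} = F_{mx}$ show that $L$ is a subgroup of $\aut T$, and it is clearly closed. For an arc $e$, let $R_e$ be the pointwise stabiliser of $T_{\overline{e}}$ in $L$.

\begin{lemma} \label{lem:open}
Let $e = (u,v)$ be an arc of colour $x$. Then the following hold.
\begin{enumerate}
\item \label{item:local} $\{\theta(r,v) : r \in R_e\} = F_x$.
\item \label{item:open} $R_e \times R_{\overline{e}}$ is open in $L$.
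\item \label{item:W} $R_e$ is topologically isomorphic to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r \in R_e$ then $\theta(r,u) = 1$, so $\theta(r,v) \in F_x$. Conversely, let $f \in F_x$. There is an automorphism fixing $v$ whose local permutation is $f$ at every vertex of $T_e$ and is trivial at every other vertex. It lies in $R_e$. This proves (\ref{item:local}).

Suppose $g \in L$ fixes $u$ and all its neighbours. Then $\theta(g,u) = 1$ and $\theta(g,v) \in F_x$. The automorphism that agrees with $g$ on $T_e$ and is trivial on $T_{\overline{e}}$ therefore lies in $L$. Hence $g \in R_e R_{\overline{e}}$, which proves (\ref{item:open}).

Regard $T_e$ as a rooted tree with root $v$. Let $w$ be a vertex of $T_e$, and let $y$ be the colour of the edge joining $w$ to its parent (with $y = x$ if $w = v$). We claim that the stabiliser of $w$ in $R_e$ induces exactly $F_y$ at $w$.

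It induces at least $F_y$, by (\ref{item:local}) applied to the arc entering $w$. For the other inclusion we use induction on the level of $w$, starting from (\ref{item:local}). Suppose $r \in R_e$ fixes a child $w'$ of $w$, and that $\{w,w'\}$ has colour $y'$. Then $\theta(r,w)$ lies in $F_y$ and fixes $y'$, so it lies in $F_{y'}$ by (M3). By the definition of $L$, we get $\theta(r,w') \in F_{y'}$. This proves the claim.

In particular, $R_e$ is transitive on each level. On level $n$, choose a vertex $w_n$ and label its children so that the stabiliser of $w_n$ acts on the labels as $F$. Transport this labelling to every other vertex of level $n$, using one element of $R_e$ for each vertex. The labels identify $T_e$ with $\RT_{q,q}$, and they identify $R_e$ with a closed subgroup of $W$.

By (\ref{item:local}), the groups $R_{e'}$, for the arcs $e'$ entering level $n$, induce independent copies of $F$ at the vertices of that level. By induction, $R_e$ and $W$ induce the same group on every level. Both groups are closed, so they are equal.
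\end{proof}

\begin{proposition} \label{prop:sufficient}
The subgroup $G \leq L$ generated by all the groups $R_e$ lies in $\SSS$, has infinitely many ends, and is locally isomorphic to $W^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:open}, the group $G$ has an open subgroup isomorphic to $W^2$ and is open in $L$. So $G$ is non-discrete and closed in $\aut T$. Each vertex stabiliser is transitive on the edges at that vertex. Thus $G$ acts properly and edge-transitively on $T$, so it is compactly generated and has infinitely many ends.

Simplicity follows from Tits' commutator argument (\cite{tits}). Let $N$ be a nontrivial normal subgroup of $G$. The group $G$ fixes no end and preserves no proper non-empty subtree. So $N$ fixes no vertex and cannot fix exactly one end. Hence it contains a hyperbolic element $h$.

Let $e$ be an arc. The axis of $h$ misses some half-tree, and every half-tree contains a $G$-translate of $T_e$. After conjugating $h$, we may therefore assume that its axis misses $T_e$. The half-trees $h^jT_e$ are then pairwise disjoint. For $r \in R_e$, the product $s := \prod_{j \geq 0} h^j r h^{-j}$ converges in the closed group $G$, and $r = shs^{-1}h^{-1} \in N$. Thus $N = G$.
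\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
The two conditions are necessary by Lemma~\ref{lem:wblocks}, Theorem~\ref{thm:structure} and Proposition~\ref{prop:necessary}.

For the converse, note that $W^q$ is isomorphic to an open subgroup of $W$. Hence $W^j$ and $W^{j+q-1}$ are locally isomorphic for all $j \geq 1$. If $k \equiv 2 \pmod{q-1}$, then $W^k$ is locally isomorphic to $W^2$, and Proposition~\ref{prop:sufficient} applies.
\end{proof}

\begin{remark}
For a prime $p$, the unipotent subgroups of $\mathrm{PSL}_2(p)$ acting on the projective line form a Moufang extension of the cyclic group $C_p$. Thus, when $p$ is odd, $W(C_p)^2$ is locally isomorphic to an infinitely-ended group in $\SSS$, although $W(C_p)$ is not.
\end{remark}

\section{The Grigorchuk group} \label{sec:grig}

We now take $q = k = 2$, and identify $\Omega$ with the set of infinite binary words. An automorphism $g$ fixing the first level is written as the pair $(g_0,g_1)$ of its sections. The first Grigorchuk group $\Gamma$ is generated by the involution $a$ that changes the first letter, together with the involutions
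\[
b = (a,c), \qquad c = (a,d), \qquad d = (1,b).
\]
The stabiliser $\St_\Gamma(1)$ is generated by $b, c, d$ and their conjugates by $a$. Let $B$ and $K$ be the normal closures of $b$ and of $(ab)^2 = (ca,ac)$ respectively. We use the following standard facts (see \cite[Chapter VIII]{harpe}).
\begin{itemize}
\item The group $\langle a,d \rangle$ is dihedral of order $8$ and maps isomorphically onto $\Gamma/B$. The elements $c$ and $d$ have the same image in $\Gamma/B$.
\item The group $K$ has index two in $B$, and it contains both $\St_\Gamma(3)$ and $K \times K$.
\item The closure $P$ of $\Gamma$ is a profinite branch group, and it is the profinite completion of $\Gamma$.
\end{itemize}

For $\omega \in \Omega$ and $j \geq 0$, let $A_j(\omega)$ be the cone of words that agree with $\omega$ in the first $j$ letters and differ from it in the next. We call these cones the {\em annuli} at $\omega$. If $g \in P$ fixes $\omega$, then it preserves each annulus. We put $\varepsilon_j(g) := 1$ if $g$ exchanges the two children of $A_j(\omega)$, and $\varepsilon_j(g) := 0$ otherwise.

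The next lemma can be read off from the description of $P$ by finite patterns in \cite{grigorchuk}. We give a direct proof.

\begin{lemma} \label{lem:constraint}
Suppose $g \in P$ fixes $\omega$ and acts trivially on $A_j(\omega)$, where $j \geq 1$. Then $\varepsilon_{j-1}(g) = \varepsilon_{j+1}(g) = \varepsilon_{j+2}(g)$.
\end{lemma}

\begin{proof}
For an automorphism $x$ of the binary tree, let $\lambda_n(x) \in \Z/2\Z$ be the parity of the number of vertices of level $n$ at which $x$ exchanges the two children. Each $\lambda_n$ is a continuous homomorphism, and $\lambda_{n+1}(x) = \lambda_n(x_0) + \lambda_n(x_1)$ when $x = (x_0,x_1)$. The values of $(\lambda_0,\lambda_1,\lambda_2)$ on $a$, $b$, $c$ and $d$ are $(1,0,0)$, $(0,1,1)$, $(0,1,0)$ and $(0,0,1)$.

Since $B$ contains $\St_\Gamma(3)$, the quotient map extends to a continuous homomorphism $\phi : P \rightarrow \Gamma/B$ with kernel $\overline{B}$. Let $\tau$ be the automorphism of $\Gamma/B$ that exchanges $\phi(a)$ and $\phi(d)$. For all $x = (x_0,x_1) \in \St_P(1)$ we have
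\begin{equation} \label{eq:one}
\phi(x_0) = \tau\phi(x_1) \quad \text{and} \quad \lambda_0(x_0) = \lambda_1(x_1) + \lambda_2(x_1).
\end{equation}
Indeed, both sides of each identity are continuous homomorphisms, and they agree on the six generators of $\St_\Gamma(1)$.

Every conjugate of $b$ in $\Gamma$ has the form $(a',c')$ or $(c',a')$, where $a'$ and $c'$ are conjugates of $a$ and $c$. Hence
\begin{equation} \label{eq:two}
\lambda_1(x_0) = \lambda_0(x_1) \quad \text{for all } x = (x_0,x_1) \in \overline{B}.
\end{equation}

As $P$ is transitive on $\Omega$, we may assume that $\omega = 111\cdots$. Let $h_i \in P$ be the section of $g$ at the vertex $1^i$, and write $h_i = (g_i,h_{i+1})$. Then $\varepsilon_i := \varepsilon_i(g)$ equals $\lambda_0(g_i)$, and $\lambda_0(h_i) = 0$. It follows that $\lambda_1(h_i) = \varepsilon_i$ and $\lambda_2(h_i) = \lambda_1(g_i) + \varepsilon_{i+1}$. The second identity in (\ref{eq:one}), applied to $h_{i-1}$, now gives
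\begin{equation} \label{eq:three}
\lambda_1(g_i) = \varepsilon_{i-1} + \varepsilon_i + \varepsilon_{i+1} \quad \text{for all } i \geq 1.
\end{equation}

By hypothesis $g_j = 1$. So $\varepsilon_j = 0$, and (\ref{eq:three}) with $i = j$ gives $\varepsilon_{j-1} = \varepsilon_{j+1}$. The first identity in (\ref{eq:one}), applied to $h_j$, shows that $h_{j+1} \in \overline{B}$. By (\ref{eq:two}), we have $\lambda_1(g_{j+1}) = \lambda_0(h_{j+2}) = 0$. Now (\ref{eq:three}) with $i = j+1$ gives $\varepsilon_{j+1} = \varepsilon_{j+2}$.
\end{proof}

\begin{lemma} \label{lem:transitive}
For all $\omega \in \Omega$ and $j \geq 2$, the rigid stabiliser in $P$ of
\[
A_{j-2}(\omega) \cup A_{j-1}(\omega) \cup A_j(\omega) \cup A_{j+1}(\omega)
\]
is transitive on $A_j(\omega)$.
\end{lemma}

\begin{proof}
Again we may assume that $\omega = 111\cdots$. Since $K \times K \leq K$, the rigid stabiliser in $P$ of any cone contains a copy of $\overline{K}$ acting on that cone.

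We first note that the orbits of $\overline{K}$ are the two cones of level one. Indeed, $K$ fixes the first level. On each subtree below that level, it induces a group containing $K$ together with one of the elements $ca$ and $ac$, both of which change the first letter. Induction shows that $K$ has exactly two orbits on each level $n \geq 1$.

It is therefore enough to find $z \in K$ that is trivial outside $A_0(\omega) \cup \cdots \cup A_3(\omega)$ and has $\varepsilon_2(z) = 1$. The copy of $z$ on the cone of words beginning with $1^{j-2}$ then exchanges the two orbits of the copy of $\overline{K}$ on $A_j(\omega)$.

Consider the following two substitutions on words in the generators:
\[
\sigma : a \mapsto aca, \ b \mapsto d, \ c \mapsto b, \ d \mapsto c; \qquad
\rho : a \mapsto d, \ b \mapsto 1, \ c \mapsto a, \ d \mapsto a.
\]
Checking each letter shows that $\sigma(w) = (\rho(w),w)$ in $\Gamma$ for every word $w$. Define
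\begin{align*}
x &:= aba \cdot c \cdot aca = (cad,\, ada), \qquad \text{where } ada = (b,1), \\
y &:= \sigma(x) \cdot ada = aca \cdot d \cdot aca \cdot b \cdot aca \cdot b \cdot aca \cdot ada = ((ad)^2b,\, x), \\
z &:= \sigma(y) = ((da)^2,\, y).
\end{align*}
The sections of $z$ on the first four annuli are $(da)^2$, $(ad)^2b$, $cad$ and $b$, and $z$ is trivial elsewhere. In particular $\varepsilon_2(z) = 1$.

It remains to check that $z \in K$. Modulo $B$, the substitution $\sigma$ sends $a$ to $ada$, sends $c$ to $1$, and sends both $b$ and $d$ to $d$. So it sends $aca$ to $1$, and
\[
z \equiv d \cdot d \cdot d \cdot (ada \cdot d \cdot ada) = (da)^4 = 1 \pmod{B}.
\]
Thus $z \in B$. The homomorphism $\lambda_1$ from the previous proof vanishes on $K$ but not on $b$, so $K = B \cap \ker \lambda_1$. Finally, $\lambda_1(z) = \lambda_0((da)^2) + \lambda_0(y) = 0$.
\end{proof}

\begin{lemma} \label{lem:gblocks}
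The group $P$ has conical blocks.
\end{lemma}

\begin{proof}
Let $V \leq P$ be open, and choose $n \geq 1$ with $\St_P(n) \leq V$. By Lemma~\ref{lem:transitive}, the stabiliser $V_\omega$ is transitive on $A_j(\omega)$ for all $\omega \in \Omega$ and all $j \geq n+2$.

Let $\beta$ be a block for $V$ contained in a cone of level $n+2$. Choose $\omega \in \beta$, and let $j$ be least such that $\beta$ meets $A_j(\omega)$. Then $j \geq n+2$. Since $V_\omega$ preserves $\beta$, we have $A_j(\omega) \subseteq \beta$.

Choose $\eta \in A_j(\omega)$. Then $\omega \in A_j(\eta)$, and the same argument gives $A_j(\eta) \subseteq \beta$. The union of these two annuli is the cone of level $j$ containing $\omega$. This cone contains $\beta$ by the choice of $j$, so it equals $\beta$.
\end{proof}

The set of annuli in Lemma~\ref{lem:transitive} extends two steps away from $\omega$ and only one step towards it. We now show that this asymmetry cannot be avoided.

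\begin{proposition} \label{prop:asymmetry}
Let $\omega \in \Omega$, let $J$ be a set of four integers, each at least $3$, and let $j \in J$. Then $P[\bigcup_{i \in J} A_i(\omega)]$ is transitive on $A_j(\omega)$ if and only if $J = \{j-2,\, j-1,\, j,\, j+1\}$.
\end{proposition}

\begin{proof}
One implication is Lemma~\ref{lem:transitive}. For the other, choose $g$ in the rigid stabiliser with $\varepsilon_j(g) = 1$. Let $r$ and $s$ be the least and greatest indices $i$ with $\varepsilon_i(g) = 1$. Then $3 \leq r \leq j \leq s$, and $g$ acts nontrivially on $A_r(\omega)$ and on $A_s(\omega)$. We also have
\[
\varepsilon_{r-1}(g) \neq \varepsilon_r(g), \qquad \varepsilon_{r-2}(g) \neq \varepsilon_r(g), \qquad \varepsilon_s(g) \neq \varepsilon_{s+2}(g).
\]
By Lemma~\ref{lem:constraint}, these three inequalities show that $g$ acts nontrivially on $A_{r-2}(\omega)$, $A_{r-1}(\omega)$ and $A_{s+1}(\omega)$ respectively. Hence $J$ contains $r-2$, $r-1$, $r$, $s$ and $s+1$. Since $|J| = 4$, we must have $r = s = j$.
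\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grig}]
Let $G \in \SSS$ be locally isomorphic to $P$. It is not compact, so it has at least one end. Suppose that it has more than one. By Lemma~\ref{lem:gblocks}, the results of Sections~\ref{sec:boundary} and \ref{sec:ends} apply, so $G$ acts on a locally finite tree $T$ with $\partial T = \Omega$.

Choose a hyperbolic element $h \in G$, with attracting end $\omega_+$ and repelling end $\omega_-$. Put $\Omega' := \Omega \setminus \{\omega_+,\omega_-\}$, and let $N$ be the union of the groups $G[\alpha]$ over all compact sets $\alpha \subseteq \Omega'$. We describe the orbits of $N$ on $\Omega'$ in two ways.

By Lemma~\ref{lem:extend}, the element $h$ is a similarity near its attracting fixed point. So there is an integer $p \geq 1$ such that $hA_n(\omega_+) = A_{n+p}(\omega_+)$ for all large $n$. For every $n \in \Z$ we may therefore define
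\[
A_n^+ := h^{-i}A_{n+ip}(\omega_+),
\]
where $i$ is any sufficiently large integer. Every point of $\Omega'$ is attracted to $\omega_+$, so the sets $A_n^+$ form a partition of $\Omega'$ into compact open sets.

If $J \subseteq \Z$ is finite and $i$ is large, then Lemma~\ref{lem:small}(\ref{item:rist}) gives
\[
h^i \, G\Big[\bigcup_{n \in J} A_n^+\Big] \, h^{-i} = P\Big[\bigcup_{n \in J} A_{n+ip}(\omega_+)\Big].
\]
The group on the right preserves every annulus at $\omega_+$. Together with Proposition~\ref{prop:asymmetry}, this has two consequences.
\begin{enumerate}
\item The sets $A_n^+$ are the orbits of $N$ on $\Omega'$.
\item If $|J| = 4$ and $j \in J$, then $G[\bigcup_{n \in J} A_n^+]$ is transitive on $A_j^+$ if and only if $J = \{j-2,\, j-1,\, j,\, j+1\}$.
\end{enumerate}

The same construction, applied to $h^{-1}$ and $\omega_-$, gives sets $A_n^-$ with the same two properties. By the first property, there is a bijection $\pi : \Z \rightarrow \Z$ such that $A_n^- = A_{\pi(n)}^+$ for all $n$. By the second,
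\[
\pi\{n-2,\, n-1,\, n+1\} = \{\pi(n)-2,\, \pi(n)-1,\, \pi(n)+1\} \quad \text{for all } n \in \Z.
\]

Thus $\pi$ is an automorphism of the directed graph on $\Z$ that has an arc from $n$ to $n'$ whenever $n'-n \in \{-2,-1,1\}$. Two vertices of this graph are joined in both directions precisely when they are consecutive. Hence $\pi$ is a translation or a reflection. A reflection would reverse the arcs of length two, so $\pi$ is a translation.

As $n \rightarrow \infty$, the sets $A_n^-$ converge to $\omega_-$, while the sets $A_{\pi(n)}^+$ converge to $\omega_+$. Since $A_n^- = A_{\pi(n)}^+$ and $\omega_- \neq \omega_+$, this is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abels} H.~Abels, Specker-Kompaktifizierungen von lokal kompakten topologischen Gruppen, {\em Math. Z.} 135 (1974), 325--361.

\bibitem{BEW} Y.~Barnea, M.~Ershov and T.~Weigel, Abstract commensurators of profinite groups, {\em Trans. Amer. Math. Soc.} 363 (2011), 5381--5417.

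\bibitem{brin} M.~G.~Brin, Higher dimensional Thompson groups, {\em Geom. Dedicata} 108 (2004), 163--192.

\bibitem{BM} M.~Burger and S.~Mozes, Groups acting on trees: from local to global structure, {\em Publ. Math. Inst. Hautes \'{E}tudes Sci.} 92 (2000), 113--150.

\bibitem{CDM} P.-E.~Caprace and T.~De Medts, Simple locally compact groups acting on trees and their germs of automorphisms, {\em Transform. Groups} 16 (2011), 375--411.

\bibitem{CLB} P.-E.~Caprace and A.~Le Boudec, Commensurated subgroups and micro-supported actions, {\em J. Eur. Math. Soc.} 25 (2023).

\bibitem{CRW} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, Locally normal subgroups of totally disconnected groups. Part II: Compactly generated simple groups, {\em Forum Math. Sigma} 5 (2017), e12.

\bibitem{CW} P.-E.~Caprace and G.~A.~Willis, A totally disconnected invitation to locally compact groups, {\em Proceedings of the International Congress of Mathematicians 2022}; arXiv:2110.05991.

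\bibitem{GR} A.~Garrido and C.~D.~Reid, Locally compact piecewise full groups of homeomorphisms, arXiv:2501.00908.

\bibitem{GL} G.~Goffer and W.~Lederle, Conjugacy and dynamics in almost automorphism groups of trees, {\em Internat. J. Algebra Comput.} 31 (2021).

\bibitem{grigorchuk} R.~Grigorchuk, Solved and unsolved problems around one group, in {\em Infinite groups: geometric, combinatorial and dynamical aspects}, Progr. Math. 248, Birkh\"{a}user, 2005, 117--218.

\bibitem{harpe} P.~de la Harpe, {\em Topics in geometric group theory}, University of Chicago Press, 2000.

\bibitem{HM} S.~Hurtado and E.~Militon, Distortion and Tits alternative in smooth mapping class groups, {\em Trans. Amer. Math. Soc.} 371 (2019).

\bibitem{KM} B.~Kr\"{o}n and R.~G.~M\"{o}ller, Analogues of Cayley graphs for topological groups, {\em Math. Z.} 258 (2008), 637--675.

\bibitem{rover} C.~E.~R\"{o}ver, Abstract commensurators of groups acting on rooted trees, {\em Geom. Dedicata} 94 (2002), 45--61.

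\bibitem{rubin} M.~Rubin, Locally moving groups and reconstruction problems, in {\em Ordered groups and infinite permutation groups}, Math. Appl. 354, Kluwer, 1996, 121--157.

\bibitem{tits} J.~Tits, Sur le groupe des automorphismes d'un arbre, in {\em Essays on topology and related topics}, Springer, 1970, 188--211.

\bibitem{tornier} S.~Tornier, Groups acting on trees with prescribed local action, {\em J. Aust. Math. Soc.} 115 (2023).

\bibitem{wielandt} H.~Wielandt, {\em Finite permutation groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
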